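\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ww}{\mathbf{w}}

\title{\Large A short analysis of the greedy anytime algorithm for sparse PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holtzman, Soffer and Vilenchik showed that in the spiked covariance model, the support of a $k$-sparse spike can be completed greedily from a seed of about $k^2\log n/(\beta^2 n)$ of its coordinates. Here $n$ is the number of samples and $\beta$ is the signal strength. Trying all seeds gives an algorithm whose running time adapts to the signal-to-noise ratio.

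We prove their theorem in half a page, for the same algorithm and the full range of parameters. The greedy rule misranks a pair of coordinates only if two positively correlated Gaussians have a non-positive sample covariance. This has probability at most $(1-\rho^2)^{n/2}$, where $\rho$ is their correlation, so the proof amounts to computing $\rho$. We also give a short derivation of the recovery guarantee for the complete algorithm.
\end{abstract}

\section{Introduction}

When the number of variables $p$ is comparable to the number of samples $n$, the top eigenvector of a sample covariance matrix is in general an inconsistent estimate of the top population eigenvector. Consistency can be restored if the latter has only $k\ll p$ non-zero entries \cite{JL09}. The price is computational: the natural estimator searches over all $\binom pk$ supports, and polynomial-time methods are believed to need a much stronger signal than this search does \cite{BR13}.

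Holtzman, Soffer and Vilenchik \cite{HSV20} proposed an algorithm that lies between these extremes. It guesses a small part of the support, called a seed, and fills in the rest greedily. Their main theorem says how large the seed should be for the greedy step to make no mistakes. This paper gives a simpler proof of that theorem and of the recovery guarantee that follows from it.

\medskip

Throughout, $X$ is the $n\times p$ data matrix, $\Sh=\frac1nX^TX$, and $\Sh_\cS$ is the principal submatrix indexed by $\cS\subseteq\{1,\dots,p\}$. We write $\lambda_1$ for the largest eigenvalue and $\|\cdot\|$ for the Euclidean and operator norms. Logarithms are natural. Statements of \cite{HSV20} are numbered as in the arXiv version.

\section{Our contribution}

The algorithm of \cite{HSV20} scores sets of variables in two ways:
\[
f_{avg}(\cS)=\frac1{|\cS|}\sum_{s,t\in\cS}\Sh_{st},\qquad f_{\lambda_1}(\cS)=\lambda_1(\Sh_\cS).
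\]
It has one tuning parameter, the seed size $k^*\in\{0,\dots,k\}$, and two routines.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{GreedySPCA}$(f,\cS^*,k)$: Give each $i\notin\cS^*$ the score $f(\cS^*\cup\{i\})$. Return $\cS^*$ together with the $k-|\cS^*|$ indices of highest score.

\medskip
\textbf{SSPCA}$(f_1,f_2,k,k^*)$: Run GreedySPCA$(f_1,\cS^*,k)$ on every set $\cS^*$ of size $k^*$. Among the resulting sets, return one that maximizes $f_2$.
}}
\medskip

The analysis concerns $f_1=f_{avg}$ and $f_2=f_{\lambda_1}$, and has two parts. One shows that some seed, called \emph{golden}, is completed to the true support. The other shows that $f_{\lambda_1}$ prefers sets that overlap more with the true support.

The first part is where the seed size is determined. In \cite{HSV20}, the score of an index is split into a variance and a covariance with the seed, and the covariance is split further into four sums. Each piece is estimated separately, once inside the support and once outside it. The empty seed is handled by appeal to \cite{JL09}.

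We do not estimate individual scores at all. The greedy rule only compares them, and the difference of two scores is a difference of squares. It therefore factors into a sum of i.i.d.\ products of two Gaussians, and the probability that this sum has the wrong sign depends only on their correlation and on $n$. The argument needs no thresholds and no chi-square tail bounds, and it treats the empty seed like any other.

For the second part, \cite{HSV20} use entrywise estimates, with Gershgorin discs for the upper bound and a Rayleigh quotient for the lower bound. We replace these by one operator-norm estimate.

\medskip

The tools are classical. Lemma \ref{lem:sign} is the usual computation of a pairwise error probability over a fading channel \cite[Chapter 3]{TV05}. Its conditioning step also appears, for independent factors, in \cite[Lemma 6.5]{HSV20}. Chernoff bounds for pairs of supports have been used in other recovery problems, for example in \cite{TN10}. The second part is a standard perturbation argument, in the spirit of \cite{Nad08,VL12}. What we add is the reduction of the greedy step to a single correlation.

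The closest other work is by Ding, Kunisky, Wein and Bandeira \cite{DKWB19}, who independently obtained the same trade-off between time and signal. Their algorithm splits the sample and then thresholds, and it recovers the support exactly for more general spikes. Novikov \cite{Nov23} improved the logarithmic factor when $k$ is near $\sqrt p$. Kumar, Sarkar, Tian and Zhang \cite{KSTZ26} use concentration of bilinear forms to analyze a restarted power method for general covariances. These three results concern algorithms other than SSPCA.

\section{The Spiked Covariance Model}

We work in Johnstone's model \cite{Joh01}, in the version that \cite{HSV20} call UBSPCA. There is an unknown set $\cI^*$ of size $k$. The spike $\vv$ equals $1/\sqrt k$ on $\cI^*$ and $0$ elsewhere, and the rows of $X$ are independent samples from $\cN(0,I_p+\beta\vv\vv^T)$. Equivalently,
\begin{equation}\label{eq:model}
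X=\sqrt\beta\,\uu\vv^T+Z,
\end{equation}
where the entries of $\uu\in\R^n$ and $Z\in\R^{n\times p}$ are independent standard Gaussians. The signal strength $\beta>0$ may vary with $n$.

For $p$ proportional to $n$ and a small fixed $\beta$, polynomial-time recovery is known up to $k$ of order $\beta\sqrt n$ \cite{DM16}. The information limit \cite{AW09} is of order
\[
k_{info}=\beta^2n/\log p .
\]
We fix $k_{info}$ to be exactly this value; another normalization would only change the constants below. The seed is meant for the range between these two thresholds.

\section{Results}

Our first statement is the main theorem of \cite{HSV20} (Theorem 4.2 there), with an explicit constant and an explicit seed.

\begin{theorem}[Golden seed]\label{thm:main}
Let $C\ge64$. In the model \eqref{eq:model}, assume that $p/n\to c\ge0$ and
\begin{equation}\label{eq:hyp}
k\le\frac{n\min\{\beta^2,\beta\}}{C\log n},\qquad
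k^*\ge\Bigl\lfloor\frac{Ck^2\log n}{\beta^2n}\Bigr\rfloor .
\end{equation}
Fix any $\cS^*\subseteq\cI^*$ of size $\min\{k^*,k\}$. With probability $1-O(1/n)$, GreedySPCA$(f_{avg},\cS^*,k)$ returns $\cI^*$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The next two statements concern the final choice made by SSPCA, and are proved in Section \ref{sec:spectral}. Put
\[
\omega=\frac{\|\uu\|^2}{n},\qquad \eta=\sqrt{\frac{k\log p}{n}},\qquad
\alpha=\frac{(1+\beta)k}{k_{info}}=\frac{\eta^2}{\beta^2}+\frac{\eta^2}{\beta}.
\]

\begin{theorem}[Spectral separation]\label{thm:spectral}
Let $p\ge3$. With probability at least $1-4/p$, every set $\cJ$ of size $k$ satisfies
\[
\Bigl|\lambda_1(\Sh_\cJ)-1-\beta\omega\,\frac{|\cJ\cap\cI^*|}{k}\Bigr|\le\Gamma:=4\sqrt{\beta\omega}\,\eta+6\eta+9\eta^2 .
\]
\end{theorem}

This takes the place of \cite[Theorem 4.3]{HSV20}, where the center has $\beta$ instead of $\beta\omega$. For fixed $\beta$ the difference is of order $n^{-1/2}$, which is negligible next to $\Gamma$. Keeping $\omega$ allows $\beta$ to grow at any rate, and costs nothing because $\omega$ is the same for all sets.

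\begin{cor}\label{cor:sep}
With probability tending to $1$ as $n,p\to\infty$, all sets $\cI,\cJ$ of size $k$ with $|\cI\cap\cI^*|-|\cJ\cap\cI^*|>72\sqrt\alpha\,k$ satisfy $\lambda_1(\Sh_\cI)>\lambda_1(\Sh_\cJ)$.
\end{cor}

Together these give the recovery guarantee \cite[Theorem 4.5]{HSV20}, without its additional loss of $1/k$.

\begin{theorem}\label{thm:conclusion}
Assume the hypotheses of Theorem \ref{thm:main}, with $k^*\le k$ as the algorithm requires. With probability tending to $1$ as $n,p\to\infty$, the output of SSPCA$(f_{avg},f_{\lambda_1},k,k^*)$ contains at least a $(1-72\sqrt\alpha)$-fraction of $\cI^*$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use one lemma, proved at the end of the section.

\begin{lemma}\label{lem:sign}
Let $(A_\ell,B_\ell)$, $1\le\ell\le n$, be independent copies of a centered Gaussian pair with correlation $\rho\in(0,1)$. Then
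\[
\Pr\Bigl[\sum_{\ell=1}^nA_\ell B_\ell\le0\Bigr]\le(1-\rho^2)^{n/2}\le e^{-n\rho^2/2}.
\]
\end{lemma}

If $k^*\ge k$ then $\cS^*=\cI^*$ and there is nothing to prove, so let $|\cS^*|=k^*<k$. The output is $\cI^*$ provided that every $i\in\cI^*\setminus\cS^*$ scores strictly higher than every $j\notin\cI^*$. Fix such a pair. Since $f_{avg}(\cS)=\frac1{n|\cS|}\sum_\ell\bigl(\sum_{s\in\cS}X_{\ell s}\bigr)^2$, factoring the difference of squares gives
\[
f_{avg}(\cS^*\cup\{i\})-f_{avg}(\cS^*\cup\{j\})=\frac1{n(k^*+1)}\sum_{\ell=1}^nA_\ell B_\ell ,
\]
where $A_\ell=X_{\ell i}-X_{\ell j}$ and $B_\ell=X_{\ell i}+X_{\ell j}+2\sum_{s\in\cS^*}X_{\ell s}$. Put $m=2k^*+1$. By \eqref{eq:model},
\[
A_\ell=\sqrt{\beta/k}\;u_\ell+(Z_{\ell i}-Z_{\ell j}),\qquad
B_\ell=m\sqrt{\beta/k}\;u_\ell+\Bigl(Z_{\ell i}+Z_{\ell j}+2\sum_{s\in\cS^*}Z_{\ell s}\Bigr).
\]
The two noise terms in parentheses are uncorrelated and have variances $2$ and $2m$. Hence the correlation $\rho$ of $A_\ell$ and $B_\ell$ lies in $(0,1)$, and
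\[
\frac1{\rho^2}=\frac{(\beta/k+2)(m^2\beta/k+2m)}{(m\beta/k)^2}
=\Bigl(1+\frac{2k}{\beta}\Bigr)\Bigl(1+\frac{2k}{m\beta}\Bigr)
\le1+4\cdot\frac{k}{\beta}+4\cdot\frac{k^2}{m\beta^2}.
\]
The first hypothesis in \eqref{eq:hyp} gives $k/\beta\le n/(C\log n)$. The second gives $k^2/(m\beta^2)\le n/(C\log n)$, because $m\ge k^*+1$. As $C\ge64$, for large $n$ we obtain
\[
\frac1{\rho^2}\le1+\frac{n}{8\log n}\le\frac{n}{6\log n}.
\]
By Lemma \ref{lem:sign}, $i$ fails to score higher than $j$ with probability at most $n^{-3}$. There are at most $p^2=O(n^2)$ pairs, so a union bound finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:sign}}

Rescale so that both variances are $1$, and let $Q=\sum_\ell A_\ell^2$. Given $A_1,\dots,A_n$, the sum $\sum_\ell A_\ell B_\ell$ is Gaussian with mean $\rho Q$ and variance $(1-\rho^2)Q$. By the bound $\Pr[\cN(0,1)\ge t]\le e^{-t^2/2}$, it is non-positive with conditional probability at most $e^{-\theta Q/2}$, where $\theta=\rho^2/(1-\rho^2)$. Averaging over the $A_\ell$ gives $\E\,e^{-\theta Q/2}=(1+\theta)^{-n/2}=(1-\rho^2)^{n/2}$. \qed

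\section{Proof of Theorem \ref{thm:spectral}}\label{sec:spectral}

Like \cite{HSV20}, we use the standard bound on the singular values of a Gaussian matrix \cite[Theorem II.13]{DS01}. If $G$ is an $n\times k$ matrix of independent standard Gaussians and $t>0$, then with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:DS}
\bigl|\,\|G\ww\|-\sqrt n\,\bigr|\le\sqrt k+t\qquad\text{for all unit vectors }\ww\in\R^k .
\end{equation}
(For $k>n$ the lower bound is vacuous and the upper bound follows by transposing.)

Let $\bg=Z^T\uu/\|\uu\|$, which is a standard Gaussian vector in $\R^p$. A subscript $\cJ$ on $\vv$, $\bg$ or $Z$ keeps the coordinates or columns in $\cJ$. Expanding \eqref{eq:model} gives
\[
\Sh_\cJ=\bigl(I_k+\beta\omega\,\vv_\cJ\vv_\cJ^T\bigr)
+\sqrt{\beta\omega/n}\,\bigl(\vv_\cJ\bg_\cJ^T+\bg_\cJ\vv_\cJ^T\bigr)
+\bigl(\tfrac1nZ_\cJ^TZ_\cJ-I_k\bigr).
\]
The first term has largest eigenvalue $1+\beta\omega|\cJ\cap\cI^*|/k$. It therefore suffices to show that the norms of the other two terms add up to at most $\Gamma$, for all $\cJ$ at once.

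With probability at least $1-2/p$, every entry of $\bg$ is at most $2\sqrt{\log p}$ in absolute value. Then $\|\bg_\cJ\|\le2\eta\sqrt n$, and the second term has norm at most $4\sqrt{\beta\omega}\,\eta$.

Now apply \eqref{eq:DS} with $t=2\sqrt{k\log p}$ to each of the at most $p^k$ matrices $Z_\cJ$. With probability at least $1-2p^{-k}$, we have $\bigl|\|Z_\cJ\ww\|/\sqrt n-1\bigr|\le3\eta$ for all $\cJ$ and all unit $\ww$. Then the third term has norm at most $3\eta(2+3\eta)$. \qed

\subsection{Proof of Corollary \ref{cor:sep}}

The claim is vacuous if $\alpha\ge1$, so let $\alpha<1$. By Chebyshev's inequality, $\omega\ge1/2$ with probability at least $1-8/n$. In that case
\[
\frac{2\Gamma}{\beta\omega}\le\frac{12\eta}{\sqrt\beta}+\frac{24\eta}{\beta}+\frac{36\eta^2}{\beta}\le36\sqrt\alpha+36\alpha\le72\sqrt\alpha .
\]
So the centers that Theorem \ref{thm:spectral} assigns to $\cI$ and $\cJ$ differ by more than $2\Gamma$. \qed

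\subsection{Proof of Theorem \ref{thm:conclusion}}

Work on the events of Theorem \ref{thm:main} and Corollary \ref{cor:sep}. The set $\cI^*$ is one of the candidates of SSPCA, so the output $\cJ$ satisfies $\lambda_1(\Sh_\cJ)\ge\lambda_1(\Sh_{\cI^*})$. The corollary with $\cI=\cI^*$ then forces $k-|\cJ\cap\cI^*|\le72\sqrt\alpha\,k$. \qed

\section{Discussion}

The two hypotheses in \eqref{eq:hyp} correspond to the two non-constant terms in the bound on $1/\rho^2$. The term $k^2/(m\beta^2)$ shrinks as the seed grows, and it sets the running time. The term $k/\beta$ is present for every seed size.

Section \ref{sec:spectral} is needed only because SSPCA makes its final choice by eigenvalues. If $\beta\le1$ and one takes $f_2=f_{avg}$ instead, Lemma \ref{lem:sign} alone gives \emph{exact} recovery under the hypotheses of Theorem \ref{thm:conclusion}. Indeed, let $\cJ$ have size $k$ and miss $d\ge1$ elements of $\cI^*$. Then $f_{avg}(\cI^*)-f_{avg}(\cJ)=\frac1{nk}\sum_\ell A_\ell B_\ell$, where $A_\ell$ and $B_\ell$ are the difference and the sum of $\sum_{s\in\cI^*}X_{\ell s}$ and $\sum_{s\in\cJ}X_{\ell s}$. The coefficients of $\sqrt{\beta/k}\,u_\ell$ are now $d$ and $2k-d$, and the noise terms are uncorrelated with variances $2d$ and $2(2k-d)$. Hence
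\[
\frac1{\rho^2}=\Bigl(1+\frac{2k}{d\beta}\Bigr)\Bigl(1+\frac{2k}{(2k-d)\beta}\Bigr)\le\frac{9k}{d\beta^2}\le\frac{n}{6d\log n}.
\]
So $\cJ$ ties or beats $\cI^*$ with probability at most $n^{-3d}$. There are at most $p^{2d}$ such sets, and $\sum_{d\ge1}(p^2/n^3)^d=O(1/n)$.

Our argument uses the fact that $f_{avg}$ is a quadratic form. It does not cover the $\ell_1$ score that \cite{HSV20} use in their simulations for spikes with mixed signs.

\end{document}
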